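\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\def\A{\mathbb{A}}
\def\Ga{\mathbb{G}_a}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\Fp{\overline{\mathbb{F}}_p}
\def\O{\mathcal{O}}
\def\p{\mathfrak{p}}
\def\K{{\rm op}K_T}

\title[GKM theory for singular schemes]{GKM theory and Poincar\'e duality for the equivariant $K$-theory of singular schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the Grothendieck ring $K_T(X)$ of equivariant perfect complexes on a complete scheme with a torus action to the ring $PE_T(X)$ of piecewise exponential functions. With no hypothesis on the singularities or the characteristic, $PE_T(X)$ is the seminormalization of $K_T(X)$. If $X$ is $T$-skeletal, it is also the double dual of $K_T(X)$, so the GKM theorem holds exactly when $K_T(X)$ is reflexive. As an application, the GKM theorem holds with rational coefficients for vector bundles on every projective group embedding over $\Fp$. We also show that a $T$-skeletal variety with attractive fixed points satisfies Poincar\'e duality in equivariant $K$-theory, operational or not, only if it is smooth.
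\end{abstract}

\maketitle

\section{Introduction and Motivation}

Let an algebraic torus $T$ act on a complete scheme $X$. The fibers of an equivariant vector bundle at the fixed points are representations of $T$. They are not independent: at the two ends of an invariant curve with character $\chi$, their classes in the representation ring $R=R(T)$ are congruent modulo $1-e^{\chi}$. The families of virtual representations that obey these congruences form the ring $PE_T(X)$ of {\em piecewise exponential functions}. Writing $K_T(X)$ for the Grothendieck ring of equivariant perfect complexes, we obtain a homomorphism
$$\rho:K_T(X)\longrightarrow PE_T(X).$$
A complete variety is {\em $T$-skeletal} if it has finitely many orbits of dimension at most one. For smooth varieties, the method of Chang--Skjelbred \cite{cs} and Goresky--Kottwitz--MacPherson \cite{gkm} was carried over to algebraic $K$-theory by Vezzosi and Vistoli.

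\medskip
\noindent{\bf GKM theorem} (\cite{vv}){\bf .} {\em If $X$ is a smooth $T$-skeletal variety, then $\rho$ is an isomorphism.}
\medskip

Uma \cite{uma} used this to describe the $K$-theory of regular compactifications of reductive groups. On singular varieties Grothendieck rings are much harder to control, and they can be uncountable even for simplicial toric varieties \cite{gu}. This led Anderson and Payne \cite{ap} to introduce the operational ring $\K(X)$, which receives a map from $K_T(X)$ and acts on the Grothendieck group $K^T(X)$ of equivariant coherent sheaves. They computed it for toric varieties, and Gonzales extended their computation as follows.

\medskip
\noindent{\bf Operational GKM theorem} (\cite[Theorem 5.4]{go}){\bf .} {\em In characteristic zero, $\K(X)\simeq PE_T(X)$ for every $T$-skeletal variety $X$.}
\medskip

Spherical varieties are treated in \cite{agp}. These theorems compute a substitute for $K_T(X)$, and they leave two {\em questions}. First, what does $PE_T(X)$ say about $K_T(X)$ itself? The question of what $PE_T(X)$ encodes is the starting point of \cite{go}, and the problem of the kernel and image of $\rho$ is raised, for toric varieties, in the introduction of \cite{ap}. Secondly, when is the Poincar\'e duality map $\K(X)\to K^T(X)$ surjective? This problem is raised in \cite[Section 7]{go}.

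In this paper we work over an algebraically closed field $k$ of any characteristic, and we establish the following.

\begin{enumerate}[(I)]
\item For every complete $T$-scheme, the kernel of $\rho$ is the nilradical, and $PE_T(X)$ is the {\em seminormalization} of the ring $K_T(X)$ (Theorem \ref{sn.thm}). In particular we find all prime ideals of $K_T(X)$.
\smallskip

\item For every $T$-skeletal variety, the kernel of $\rho$ is the $R$-torsion, the cokernel is supported in codimension at least two, and $PE_T(X)$ is the {\em double dual} of the module $K_T(X)$. The GKM theorem holds if and only if $K_T(X)$ is reflexive (Theorem \ref{gkm.thm}). The bound on the codimension is sharp (Theorem \ref{quartic.thm}).
\smallskip

\item If $k=\Fp$, then $\rho\otimes\Q$ is an isomorphism for the equivariantly projective $T$-skeletal varieties on which a connected solvable group with maximal torus $T$ acts with finitely many orbits. These include all projective embeddings of reductive groups. Over every other algebraically closed field the general statement is false (Theorem \ref{fp.thm} and Corollary \ref{emb.cor}).
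\smallskip

\item For an equidimensional $T$-skeletal variety with attractive fixed points, $\K(X)\to K^T(X)$ is surjective if and only if $X$ is {\em smooth} (Theorem \ref{pd.thm}).
\end{enumerate}

Thus, for a $T$-skeletal variety in characteristic zero, the operational ring can be recovered from $K_T(X)$ by commutative algebra alone, and in two ways:
$$\K(X)\;\simeq\;K_T(X)^{\rm sn}\;\simeq\;K_T(X)^{\vee\vee}.$$

The proofs in \cite{go} rest on descent for envelopes, which fails for $K_T(-)$. Descent for blow-ups holds for homotopy $K$-theory, where Khan and Ravi have proved a localization theorem \cite{kr:con}. It also holds after perfection in characteristic $p$, where L\"owit has computed the equivariant $K$-theory of toric varieties and of affine Schubert varieties of $GL_n$ \cite{lo}. We use Nisnevich descent instead, and localize to {\em neighborhoods} of the fixed loci.

Several ideas come from elsewhere. The use of supports of prime ideals is due to Segal \cite{se} and Thomason \cite{th:con}, and (I) is modeled on Quillen's stratification theorem \cite{qu:spec}. In equivariant cohomology, the equivalence between reflexivity and the Chang--Skjelbred property is a theorem of Allday, Franz and Puppe \cite{afp}. The induction over strata in (III) follows Totaro's treatment of linear varieties \cite{to}. Result (IV) belongs with the smoothness criteria of Kumar \cite{ku} and Brion \cite{bri} in terms of equivariant multiplicities.

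\section{Conventions and Notation}

\subsection*{Conventions}
Schemes are separated and of finite type over $k$. A variety is a reduced scheme, possibly reducible. Points are closed unless called generic. Stabilizers are taken as group schemes, whereas orbits and fixed loci carry their reduced structure.

\subsection*{Notation}
Let $\Delta$ be the character group of $T$, so that $R=\Z[\Delta]$. This is a regular ring and a unique factorization domain. For an $R$-module $M$ we put $M^\vee={\rm Hom}_R(M,R)$.

For a $T$-scheme $X$ we write $K_{T,n}(X)$, $n\in\Z$, for the $K$-groups of perfect complexes on the stack $[X/T]$, and $K_T(X)=K_{T,0}(X)$. We call $X$ {\em equivariantly projective} if it is a closed $T$-stable subscheme of the projective space of a representation. Normal projective $T$-varieties have this property \cite{su}. For such $X$, the ring $K_T(X)$ is the Grothendieck ring of equivariant vector bundles \cite{th:res, tt}.

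For $x\in X$, let $T_x$ be the stabilizer and $\Delta_x\subset\Delta$ the group of characters trivial on $T_x$. The rank of $\Delta_x$ is the dimension of the orbit $Tx$, and only finitely many groups $\Delta_x$ occur on $X$. A class $c\in K_T(X)$ has a {\em value}
$$c(x)\in R(T_x)=\Z[\Delta/\Delta_x]$$
at $x$. Note that the integral group ring of an abelian group is reduced.

For a prime ideal $\p\subset R$, put $\Delta_\p=\{\chi\in\Delta\mid 1-e^\chi\in\p\}$. The {\em support} of $\p$ is the subgroup scheme $H\subset T$ with character group $\Delta/\Delta_\p$. Its fixed locus is the closed set
$$X^H=\{x\in X\mid \Delta_x\subset\Delta_\p\}.$$
Since $R/\p$ is a quotient of $\Z[\Delta/\Delta_\p]$, we have
\begin{equation}\label{height.eq}
{\rm rank}\,\Delta_\p\leq{\rm height}\,\p .
\end{equation}

\section{Nisnevich descent and nilpotent classes}

An {\em elementary square} over a $T$-scheme $X$ consists of a stable open subset $U\subset X$ and an equivariant \'etale map $\pi:V\to X$ that is an isomorphism over the reduced complement of $U$. We put $W=\pi^{-1}(U)$. We rely on two known facts.

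\begin{enumerate}[(a)]
\item {\em Generalized Sumihiro theorem} (\cite{ahr}; see also \cite{kr:gen}). There is an affine $T$-scheme $V$ and an equivariant \'etale map $V\to X$ that is a Nisnevich covering. That is, every point of $X$, closed or not, has a preimage with the same residue field.
\smallskip

\item {\em Mayer--Vietoris} (\cite{tt} for schemes; \cite{hk, kr:gen} for these stacks). An elementary square gives a long exact sequence of $K_T(X)$-modules
$$\cdots\to K_{T,n+1}(W)\xrightarrow{\partial}K_{T,n}(X)\to K_{T,n}(U)\oplus K_{T,n}(V)\to K_{T,n}(W)\to\cdots$$
\end{enumerate}
If $X$ is normal or equivariantly projective, a Zariski covering will do in (a) \cite{su}.

\begin{lem}\label{local.lem}
Let $V={\rm Spec}\,A$ be an affine $T$-scheme, and let $x\in V$ have a closed orbit. If $c\in K_T(V)$ and $c(x)=0$, then $c$ vanishes on a stable open neighborhood of $x$.
\end{lem}

\begin{proof}
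As $T$ is linearly reductive, $c=[P]-[Q]$ for finitely generated graded projective $A$-modules $P$ and $Q$. The fibers of $P$ and $Q$ at $x$ have the same class in $R(T_x)$, so they are isomorphic representations. Hence $P$ and $Q$ are equivariantly isomorphic on the closed orbit $Tx$. By projectivity this isomorphism lifts to a graded map $P\to Q$. The locus where the lift is invertible is a stable open set containing $x$.
\end{proof}

\begin{prop}\label{nil.prop}
Let $X$ be a $T$-scheme. A class $c\in K_T(X)$ is nilpotent if and only if $c(x)=0$ for all $x\in X$.
\end{prop}

\begin{proof}
The condition is necessary because each $R(T_x)$ is reduced. Suppose it holds, and take $\pi:V\to X$ as in (a). All values of $\pi^*c$ vanish. Every orbit closure in $V$ contains a closed orbit, so by Lemma \ref{local.lem}, $V$ is covered by finitely many stable open sets on which $\pi^*c=0$. Replacing $V$ by their disjoint union, we may assume that $\pi^*c=0$.

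Let $U$ be maximal among the stable open subsets of $X$ on which $c$ is nilpotent, and suppose that $U\neq X$. Choose a nonempty, smooth, irreducible, stable open subset $Z$ of the variety $X\setminus U$. Its generic point has a preimage with the same residue field. So some connected component $Z'$ of $\pi^{-1}(Z)$ is \'etale and birational over $Z$, and therefore $Z'\to Z$ is an open immersion. As $T$ is connected, $Z'$ is stable. After shrinking $Z$ we have $Z'\simeq Z$.

Put $X'=U\cup Z$, an open subset of $X$, and let $V'$ be obtained from $\pi^{-1}(X')$ by deleting the closed subset $\pi^{-1}(Z)\setminus Z'$. Then $(U,V')$ is an elementary square over $X'$. Some power $a$ of $c|_{X'}$ vanishes on both $U$ and $V'$. By (b) we can write $a=\partial b$, and then $a^2=\partial(a|_W\cdot b)=0$. This contradicts the maximality of $U$.
\end{proof}

\section{Localization and the seminormalization theorem}

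In the next three statements $X$ is any $T$-scheme, and $\p\subset R$ is a prime ideal with support $H$.

\begin{prop}\label{nbhd.prop}
Let $\pi:V\to X$ be an equivariant \'etale map that is an isomorphism over $X^H$. Then $\pi^*:K_{T,n}(X)_\p\to K_{T,n}(V)_\p$ is an isomorphism for all $n$.
\end{prop}

\begin{proof}
First let $Y$ be a $T$-scheme with $Y^H=\emptyset$. In each of the finitely many groups $\Delta_y$, $y\in Y$, choose a character $\chi\notin\Delta_\p$, and let $s$ be the product of the corresponding elements $1-e^\chi$. Then $s\notin\p$, and all values of $s$ on $Y$ vanish. By Proposition \ref{nil.prop}, $s$ is nilpotent in $K_T(Y)$. Thus $K_{T,n}(Y)_\p=0$ for all $n$. This applies to $U=X\setminus X^H$ and to $W=\pi^{-1}(U)$, and the result follows from (b).
\end{proof}

\begin{cor}\label{idem.cor}
Let $Z$ be a connected component of $X^H$. There are $s\in R\setminus\p$ and $c\in K_T(X)$ such that $c(x)$ is the image of $s$ for $x\in Z$, and $c(x)=0$ for $x\in X^H\setminus Z$.
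\end{cor}

\begin{proof}
Apply Proposition \ref{nbhd.prop} to the disjoint union $V$ of the open sets $X\setminus(X^H\setminus Z)$ and $X\setminus Z$. The class $(1,0)\in K_T(V)$ comes from $K_T(X)$ after multiplication by some $s\notin\p$.
\end{proof}

\begin{cor}\label{orbits.cor}
Suppose that $X^H$ is the union of finitely many distinct closed orbits $Tx_1,\dots,Tx_r$. Then evaluation gives an isomorphism
$$K_T(X)_\p\xrightarrow{\ \sim\ }\prod_{i=1}^r R(T_{x_i})_\p .$$
\end{cor}

\begin{proof}
The orbits are the connected components of $X^H$, so the map is surjective by Corollary \ref{idem.cor}. For injectivity, it suffices to show that a class $c\in K_T(X)$ with all $c(x_i)=0$ dies in $K_T(X)_\p$.

Take $\pi:V\to X$ as in (a). The preimage of $Tx_i$ is a finite union of closed orbits. One of them, say $O_i$, has degree one over $Tx_i$, and so maps isomorphically to it. By Lemma \ref{local.lem}, $\pi^*c$ vanishes on a stable open neighborhood $V_i$ of $O_i$. Remove from $V_i$ the other orbits lying over $X^H$, and apply Proposition \ref{nbhd.prop} to $\bigsqcup V_i\to X$.
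\end{proof}

From now on $X$ is complete and nonempty. A one-dimensional orbit $O=Tx$ has $\Delta_x=\Z\chi_O$ for a character $\chi_O$, unique up to sign. The normalization of $\overline O$ is $\P^1$, and the images of $0$ and $\infty$ are two fixed points, possibly equal. We call them the {\em ends} of $O$.

\begin{dfn}
The ring $PE_T(X)$ of {\bf piecewise exponential functions} consists of the locally constant maps $f:X^T\to R$ such that
$$f(y)\equiv f(y')\mod 1-e^{\chi_O}$$
for every one-dimensional orbit $O$ with ends $y$ and $y'$.
\end{dfn}

For $T$-skeletal varieties this is the ring of \cite{go}. Let $H\subset T$ be any subgroup scheme. On $X^H$, an equivariant perfect complex splits according to the characters of $H$, and the rank of each summand is locally constant. Hence, for $c\in K_T(X)$,
\begin{equation}\label{const.eq}
x\longmapsto c(x)|_H\in R(H)\quad\text{is locally constant on }X^H.
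\end{equation}
Taking $H=T$ and $H=\ker\chi_O$, we see that evaluation on $X^T$ defines a homomorphism of $R$-algebras $\rho:K_T(X)\to PE_T(X)$.

The next lemma is well known.

\begin{lem}\label{chain.lem}
Let $Y$ be a connected complete $T$-variety. Any two fixed points of $Y$ are joined by a chain of connected components of $Y^T$ and closures of one-dimensional orbits.
\end{lem}

\begin{proof}
By Borel's fixed point theorem, two irreducible components that meet have a fixed point in common. So we may take $Y$ irreducible. By the equivariant Chow lemma \cite{su}, $Y$ is the image of an irreducible projective $T$-variety $Y'$. The two fixed points lift to fixed points of $Y'$, again by Borel's theorem.

Choose a connected curve in $Y'$ through the two lifts, and take its successive flat limits under a basis of one-parameter subgroups of $T$. The result is a connected stable curve through the two lifts. Its image in $Y$ is connected, and each irreducible component of the image is either fixed pointwise or the closure of a one-dimensional orbit. Distinct components meet only in fixed points.
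\end{proof}

Recall from \cite{sw} that a reduced ring is {\em seminormal} if, whenever $b^3=c^2$, there is an element $a$ with $a^2=b$ and $a^3=c$. An integral extension is {\em subintegral} if it is bijective on prime spectra and induces isomorphisms of all residue fields. For any commutative ring $A$, the ring $A_{\rm red}$ has a unique subintegral extension that is seminormal. This is the {\em seminormalization} $A^{\rm sn}$.

\begin{thm}\label{sn.thm}
Let $X$ be a complete $T$-scheme. The kernel of $\rho$ is the nilradical of $K_T(X)$, and $\rho$ induces an isomorphism
$$K_T(X)^{\rm sn}\simeq PE_T(X).$$
The prime ideals of $K_T(X)$ over a prime $\p\subset R$ with support $H$ are in bijection with the connected components of $X^H$.
\end{thm}

\begin{proof}
Suppose that $\rho(c)=0$, and let $x\in X$. The closure of $Tx$ is connected, is fixed by $T_x$, and contains a point of $X^T$. By \eqref{const.eq} we get $c(x)=0$. So $c$ is nilpotent by Proposition \ref{nil.prop}. The converse holds because $PE_T(X)$ is reduced.

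Let $A$ be the image of $\rho$, and let $F$ be the set of connected components of $X^T$. We have finite ring extensions
$$R\subset A\subset PE_T(X)\subset R^F .$$
Every prime of $A$ or of $PE_T(X)$ is therefore the contraction of a prime of $R^F$. The latter have the form $\p_i=\{f\mid f(i)\in\p\}$, with $i\in F$ and $\p\subset R$. As $\p$ and $\p_i$ have the same residue field, so do the primes in between.

We claim that the following are equivalent, for $i,j\in F$ and $\p$ with support $H$:
\begin{enumerate}[(i)]
\item $i$ and $j$ lie in the same connected component of $X^H$;
\item $\p_i\cap PE_T(X)=\p_j\cap PE_T(X)$;
\item $\p_i\cap A=\p_j\cap A$.
\end{enumerate}
Every one-dimensional orbit $O\subset X^H$ has $1-e^{\chi_O}\in\p$. So if (i) holds, Lemma \ref{chain.lem} gives $f(i)\equiv f(j)$ modulo $\p$ for all $f\in PE_T(X)$, whence (ii). Clearly (ii) implies (iii). If (i) fails, Corollary \ref{idem.cor} gives $f\in A$ with $f(i)\notin\p$ and $f(j)=0$, so (iii) fails. This proves the claim. It follows that $A\subset PE_T(X)$ is subintegral. The description of the primes follows too, since each component of $X^H$ meets $X^T$.

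It remains to see that $PE_T(X)$ is seminormal. Let $b^3=c^2$ in this ring. Since $R$ is normal, there is $a\in R^F$ with $a^2=b$ and $a^3=c$. Let $u$ and $v$ be the values of $a$ at the ends of a one-dimensional orbit $O$. In the reduced ring $R/(1-e^{\chi_O})$ we have $u^2=v^2$ and $u^3=v^3$. Hence $(u-v)^3=0$ there, and $u=v$. Thus $a\in PE_T(X)$.
\end{proof}

\section{GKM theory}

\begin{thm}\label{gkm.thm}
Let $X$ be a $T$-skeletal variety.
\begin{enumerate}[(i)]
\item The kernel of $\rho$ is the $R$-torsion submodule of $K_T(X)$.
\item The localization $\rho_\p$ is surjective whenever ${\rm rank}\,\Delta_\p\leq1$, and in particular whenever $\p$ has height at most one.
\item The map $\rho$ is identified with the canonical map $K_T(X)\to K_T(X)^{\vee\vee}$.
\end{enumerate}
Consequently, $\rho$ is an isomorphism if and only if $K_T(X)$ is a reflexive $R$-module. Likewise, $\rho\otimes\Q$ is an isomorphism if and only if $K_T(X)\otimes\Q$ is reflexive over $R\otimes\Q$.
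\end{thm}

\begin{proof}
Write $X^T=\{x_1,\dots,x_m\}$.

(i) By Corollary \ref{orbits.cor} with $\p=0$, the map $K_T(X)\to R^m$ becomes bijective over the fraction field of $R$. Its target is torsion free, so its kernel is the torsion submodule.

(ii) Let $H$ be the support of $\p$. Every orbit in $X^H$ has dimension at most one. Put $U=X\setminus X^T$. Let $V_i$ be obtained from $X$ by deleting the fixed points other than $x_i$, and the closures of the one-dimensional orbits that do not have $x_i$ as an end. Then $U$ and $V=\bigsqcup V_i$ form an elementary square, with $W=\bigsqcup W_i$ and $W_i=V_i\setminus\{x_i\}$. The loci $U^H$ and $W_i^H$ are finite unions of one-dimensional orbits, closed in $U$ and $W_i$ respectively. So Corollary \ref{orbits.cor} applies to $U$ and to each $W_i$.

Let $f\in PE_T(X)$. For a one-dimensional orbit $O$, the values of $f$ at the two ends have a common image $f_O\in R/(1-e^{\chi_O})$. There is a class $u\in K_T(U)_\p$ with value $f_O$ on each orbit $O\subset U^H$. Let $v\in K_T(V)$ be the class that equals the scalar $f(x_i)$ on $V_i$. Every orbit in $W_i^H$ has $x_i$ as an end, so $u$ and $v$ have the same values on $W_i^H$. Hence they have the same image in $K_T(W)_\p$. By (b) they come from a class in $K_T(X)_\p$, and this class maps to $f$. The last assertion of (ii) follows from \eqref{height.eq}.

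(iii) Let $A\subset R^m$ be the image of $\rho$. By (i) we have $K_T(X)^\vee=A^\vee$. As $A$ is finitely generated and torsion free over a normal Noetherian domain,
$$A^{\vee\vee}=\bigcap_{{\rm height}\,\p=1}A_\p=\bigcap_{{\rm height}\,\p=1}PE_T(X)_\p ,$$
where the second equality is (ii). The right side is $PE_T(X)$. Indeed, $f$ lies in $PE_T(X)$ if and only if its values and the quotients $(f(y)-f(y'))/(1-e^{\chi_O})$ lie in $R$, and membership in $R$ can be tested at the primes of height one. The same argument applies over $R\otimes\Q$.
\end{proof}

Combining Theorems \ref{sn.thm} and \ref{gkm.thm} with \cite[Theorem 5.4]{go} gives the comparison announced in the Introduction.

\begin{cor}\label{op.cor}
In characteristic zero, for every $T$-skeletal variety $X$, the canonical map $K_T(X)\to\K(X)$ is both the seminormalization and the map to the double dual. \hfill$\square$
\end{cor}

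Both the kernel and the cokernel can be large.

\begin{ex}\label{node.ex}
Let $X$ be obtained from $\P^1$, with its standard torus action, by identifying $0$ and $\infty$. For $a\in k^*$, glue the two fibers of the trivial bundle by $a$ to get an equivariant line bundle $L_a$ on $X$. The classes $[L_a]-1$ lie in the kernel of $\rho$. They are pairwise distinct, because their determinants are.
\end{ex}

For the cokernel we use the period of a degenerate quartic surface; gluing parameters of this kind are familiar from the theory of stable toric varieties \cite{al}. Let $\alpha,\beta$ be a basis of $\Delta=\Z^2$, and let $T$ act on $\P^3$ with weights $0,\alpha,\beta,\alpha+\beta$. For $\mu\in k^*$, let $Q_\mu$ be the smooth stable quadric $z_0z_3=\mu z_1z_2$. For $\lambda\neq0,1$, put
$$X_\lambda=Q_1\cup Q_\lambda .$$
The two quadrics meet, as schemes, in the cycle of four lines $D=\{z_0z_3=z_1z_2=0\}$. The surface $X_\lambda$ has ten orbits, and its fixed points are the coordinate points $p_0,\dots,p_3$. The lines $p_0p_1$ and $p_2p_3$ have character $\alpha$, and the lines $p_0p_2$ and $p_1p_3$ have character $\beta$. So $PE_T(X_\lambda)$ does not depend on $\lambda$, and it contains
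$$f_m=(1,\,e^{m\alpha},\,1,\,e^{m\alpha}),\qquad m\geq1.$$

\begin{thm}\label{quartic.thm}
The function $f_m$ lies in the image of $K_T(X_\lambda)$ if and only if $\lambda^m=1$. If $\lambda$ is not a root of unity, then no nonzero integer multiple of $f_m$ lies in the image, and the support of the cokernel of $\rho$ has codimension exactly two.
\end{thm}

\begin{proof}
The ruling $\pi_\mu=[z_0:z_1]=[\mu z_2:z_3]$ is an equivariant map $Q_\mu\to\P^1$. It sends $p_0,p_2$ to $[1:0]$ and $p_1,p_3$ to $[0:1]$. The equivariant line bundle on $\P^1$ with weights $0$ and $\alpha$ at these two points has degree $\pm1$. Let $L_\mu$ be its pullback, so that $L_\mu^{m}$ has values $f_m$.

The fiber of $\pi_\mu$ over $[1:1]$ meets $D$ transversally at $[1:1:0:0]$ and at $b_\mu=[0:0:1:\mu]$. Hence
$$N:=L_\lambda|_D\otimes L_1^{-1}|_D\simeq\O_D(b_\lambda-b_1)^{\pm1}.$$
A rational function on $D$ with divisor $n(b_\lambda-b_1)$ is constant on the chain formed by the three lines other than $p_2p_3$. On $p_2p_3$ it is a multiple of $((z-\lambda)/(z-1))^n$, where $z=z_3/z_2$. It exists exactly when this expression has equal values at $z=0$ and $z=\infty$. So $N^n$ is trivial if and only if $\lambda^n=1$.

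Suppose that $\rho(c)=rf_m$ with $r\in\Z$. The equivariant line bundle $\det c$ has values $(1,e^{rm\alpha},1,e^{rm\alpha})$. These determine its degrees on the four lines, so its restriction to $Q_\mu$ is isomorphic to $L_\mu^{rm}$ for $\mu=1,\lambda$. Thus $N^{rm}$ is trivial and $\lambda^{rm}=1$.

Conversely, let $\lambda^m=1$. Then $N^m$ is trivial. Its sections are invariant, because $T$ acts trivially on its fiber at $p_0$. So $L_1^m$ and $L_\lambda^m$ glue to an equivariant line bundle on $X_\lambda$ with values $f_m$.

Finally, if $\lambda$ is not a root of unity, the cokernel of $\rho\otimes\Q$ is a nonzero module over the two-dimensional ring $R\otimes\Q$. Theorem \ref{gkm.thm}(ii) gives the last assertion.
\end{proof}

\section{Equivariant vector bundles on projective group embeddings}

We now verify the reflexivity criterion for a large class of singular varieties.

\begin{thm}\label{fp.thm}
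Let $k=\Fp$, and let $B$ be a connected solvable linear algebraic group with maximal torus $T$. Let $X$ be a $B$-variety with finitely many orbits, which is $T$-skeletal and $T$-equivariantly projective. Then
$$\rho:K_T(X)\otimes\Q\xrightarrow{\ \sim\ }PE_T(X)\otimes\Q .$$
Over an algebraically closed field that is not algebraic over a finite field, there are such varieties for which $\rho\otimes\Q$ is not surjective.
\end{thm}

\begin{proof}
The last assertion is Theorem \ref{quartic.thm}, with $B=T$. So let $k=\Fp$, and put $\Lambda=R\otimes\Q$.

We use equivariant homotopy $K$-theory with compact supports. Let $U$ be a locally closed stable subscheme of the projective space of a representation, with structure map $a$. Hoyois \cite{ho:six, ho:cdh} constructs the six operations for such schemes, together with a Bott periodic commutative ring spectrum $KGL$ that represents equivariant homotopy $K$-theory and is stable under pullback. Let $E(U)$ be the rationalized spectrum of global sections of $a_!a^*KGL$. It is a module over $E({\rm pt})$. Since $K_n(\Fp)\otimes\Q=0$ for $n\neq0$ \cite{qu:fin}, we have $E({\rm pt})=\Lambda$. So $E(U)$ is a complex of $\Lambda$-modules, which we grade cohomologically. It has the following properties.
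\begin{enumerate}[(1)]
\item If $U$ is projective, then $H^0E(U)=K_T(U)\otimes\Q$. Indeed $a_!=a_*$, and in characteristic $p$ equivariant $K$-theory agrees with homotopy $K$-theory after inverting $p$ \cite{hk}.
\item A closed stable $Z\subset U$ gives an exact triangle $E(U\setminus Z)\to E(U)\to E(Z)$.
\item If $U'\to U$ is an equivariant torsor under an equivariant line bundle, then $E(U')\simeq E(U)$. This follows from purity, Bott periodicity and homotopy invariance.
\end{enumerate}

Call $U$ {\em admissible} if $E(U)$ is quasi-isomorphic to a bounded complex of finitely generated free $\Lambda$-modules placed in degrees $\geq0$. Such complexes are closed under extensions and under taking the fiber of a morphism. We will show that $X$ is admissible. Then, by (1), $K_T(X)\otimes\Q$ is the kernel of a map of finitely generated free $\Lambda$-modules. It is therefore reflexive, and Theorem \ref{gkm.thm} finishes the proof. By (2), it is enough to show that each $B$-orbit is admissible.

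Let $\A^1_\chi$ be the line with weight $\chi$. If $U$ is admissible, then so is $U\times(\A^1_\chi\setminus0)$, since by (2) and (3) its complex is the fiber of a map $E(U)\to E(U)$. Every homogeneous space of $T$ is a product of such punctured lines, and so is admissible.

Now consider an orbit $B/S$. Choose normal subgroups $1=N_0\subset\dots\subset N_r$ of $B$, ending with the unipotent radical, such that $N_{i+1}/N_i\simeq\Ga$. Put $O_i=B/N_iS$. These are smooth quasi-projective $T$-varieties, $O_0$ is our orbit, and $O_r$ is a homogeneous space of $T$. By (3), it remains to check that $O_i\to O_{i+1}$ is either an isomorphism or a torsor under an equivariant line bundle.

This map is the quotient by the action of $\Ga=N_{i+1}/N_i$. As $\Ga$ is commutative, the stabilizer of the action descends to a closed subgroup scheme $F\subset\Ga\times O_{i+1}$. By homogeneity under $B$, either $F$ is everything, and the map is an isomorphism, or $F$ is finite and flat of some degree $q$. In the second case $F$ is defined by a unique monic polynomial $\varphi(z)$ of degree $q$. The polynomial $\varphi(z+z')-\varphi(z)-\varphi(z')$ vanishes on $F\times F$ and has degree less than $q$ in each variable, so it is zero. Hence $\varphi$ is additive, and it identifies $(\Ga\times O_{i+1})/F$ with $\Ga\times O_{i+1}$. The map $O_i\to O_{i+1}$ is a torsor under this group. If $T$ acts on $N_{i+1}/N_i$ with weight $\chi$, then by the uniqueness of $\varphi$ it acts on the quotient linearly, with weight $q\chi$.
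\end{proof}

Let $G$ be a connected reductive group with maximal torus $T$, and let $M$ be a normal reductive monoid with zero and unit group $G$. Let $Z$ be the image of a central one-parameter subgroup that converges to $0$. The associated {\em projective group embedding} is the normal projective $G\times G$-variety $X=(M\setminus0)/Z$; see \cite{re} and \cite[Section 6]{go}. A Borel subgroup of $G\times G$ has finitely many orbits on $X$. The next lemma is known in characteristic zero (see \cite{go:equiv}), and we include a proof valid in general. A fixed point is {\em attractive} if it has a stable affine open neighborhood that is contracted to it by a one-parameter subgroup.

\begin{lem}\label{emb.lem}
A projective group embedding is $T\times T$-skeletal, and its fixed points are attractive.
\end{lem}

\begin{proof}
We use the basic structure theory of \cite{re}. Every nonzero $m\in M$ has the form $geg'$, with $g,g'\in G$ and $e$ a nonzero idempotent of $\overline T$. The orbit of $[e]$ is closed when $\dim eT=1$. The group $P=\{h\in G\mid eh=ehe\}$ is parabolic and contains $T$, and $h\mapsto eh$ is a homomorphism on $P$.

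Suppose that $[m]$ is fixed by $1\times T$, and put $T'=g'Tg'^{-1}$. Then $eT'\subset Ze$. So $T'$ is a maximal torus of $P$, conjugate in $P$ to $T$, and $\dim eT=\dim eT'=1$. Thus $X^{1\times T}$ lies in the union of the closed orbits, and by symmetry so does $X^{T\times1}$. The closed orbits are bijective images of flag varieties, and hence are skeletal. In particular the fixed points are the Weyl group translates of the points $[e]$ with $\dim eT=1$.

Every one-dimensional orbit is fixed by one of finitely many subtori $S\subset T\times T$ of codimension one. If a root of $G\times G$ vanishes on $S$, then $S$ contains $1\times T$ or $T\times1$, and $X^S$ lies in the closed orbits. Otherwise the centralizer of $S$ is $T\times T$, and $X^S$ meets each $G\times G$-orbit in finitely many $T\times T$-orbits. So $X$ is skeletal.

Finally, let $\dim eT=1$. Then $eMe=Ze\cup\{0\}$ is a curve, and $\{[m]\mid eme\neq0\}$ is a stable affine open neighborhood of $[e]$. Choose a one-parameter subgroup $\eta$ of $T$ that converges to $e$. The action $m\mapsto\eta(t)m\eta(t)$ contracts this neighborhood to $[e]$.
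\end{proof}

\begin{cor}\label{emb.cor}
Let $X$ be a projective group embedding. Then $PE_{T\times T}(X)$ is the seminormalization, and the double dual, of the Grothendieck ring of $T\times T$-equivariant vector bundles on $X$. If $k=\Fp$, then
$$K_{T\times T}(X)\otimes\Q\simeq PE_{T\times T}(X)\otimes\Q .$$
\end{cor}

\begin{proof}
By Lemma \ref{emb.lem}, Theorems \ref{sn.thm}, \ref{gkm.thm} and \ref{fp.thm} apply.
\end{proof}

In characteristic zero, the congruences that define $PE_{T\times T}(X)$ are listed in terms of $M$ in \cite[Theorem 6.2]{go}.

\section{Poincar\'e duality characterizes smoothness}

We begin with the local problem. Fix a homomorphism $\nu:\Delta\to\Z$. Call a finitely generated $\Delta$-graded $k$-algebra $A$ {\em skeletal} if
\begin{enumerate}[(1)]
\item the $\Z$-grading induced by $\nu$ is nonnegative, with degree zero part $k$; and
\item ${\rm Spec}\,A$ has finitely many one-dimensional orbits.
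\end{enumerate}
Nonzero graded quotients of skeletal algebras are skeletal, and so are normalizations of skeletal domains.

A finitely generated graded $A$-module $M$ has a Hilbert series $H_M=\sum_\chi(\dim M_\chi)e^\chi$. Substituting $t^{\nu(\chi)}$ for $e^\chi$ gives a rational function $H_M(t)$, whose nonzero poles are roots of unity. If $\dim A=n$, the multiplicity
$$e(A)=\lim_{t\to1}(1-t)^nH_A(t)$$
is a positive rational number. It is the sum of the multiplicities of the $n$-dimensional components, each counted with the length of $A$ at its generic point.

\begin{lem}\label{ineq.lem}
Let $A$ be a skeletal domain of dimension $n$. There are pairwise nonproportional characters $\chi_1,\dots,\chi_n$, of degrees $d_i=\nu(\chi_i)>0$, with the following properties.
\begin{enumerate}[(i)]
\item For each $i$ there is a finite graded homomorphism $A\to k[y_i]$, where $y_i$ has weight $\chi_i$.
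\item $e(A)\geq1/(d_1\cdots d_n)$.
\item If equality holds in {\rm (ii)}, then $H_A(t)\leq\prod_i(1-t^{d_i})^{-1}$ coefficientwise.
\item If equality holds in {\rm (iii)} as well, then $A$ is a polynomial ring.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The normalization $\tilde A$ satisfies $e(\tilde A)=e(A)$ and $H_A(t)\leq H_{\tilde A}(t)$, with equality only if $A=\tilde A$. So characters that work for $\tilde A$ work for $A$, and we may assume that $A$ is normal.

The weights of $A$ span a nonzero pointed polyhedral cone. Let $\tau$ be an extremal ray, and put $A_\tau=\bigoplus_{\chi\in\tau}A_\chi$. This subring is also a quotient of $A$, because the remaining weight spaces form an ideal. Being a retract of $A$, it is a normal domain. Its spectrum is a closed subvariety of ${\rm Spec}\,A$ of positive dimension, made up of one fixed point and of one-dimensional orbits. So it is a curve. A normal positively graded domain of dimension one is a polynomial ring, so $A_\tau=k[y_1]$, with $y_1$ of some weight $\chi_1\in\tau$.

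The ring $A/y_1A$ has no nonzero weights on $\tau$. Let $A'$ be its quotient by a minimal prime. This is a skeletal domain of dimension $n-1$, and induction provides characters $\chi_2,\dots,\chi_n$ for it. By (i), each of them has a positive multiple that is a weight of $A'$, so none is proportional to $\chi_1$. Property (i) for $A$ is now clear. Since $H_{A/y_1A}(t)=(1-t^{d_1})H_A(t)$, we have
$$d_1\,e(A)=e(A/y_1A)\geq e(A')\geq\frac1{d_2\cdots d_n},$$
which is (ii).

Suppose that equality holds. Then $A/y_1A$ has a single minimal prime and is generically reduced. It has no embedded primes, because $A$ is normal. So $A/y_1A=A'$ and $H_A(t)=H_{A'}(t)/(1-t^{d_1})$. As equality in (ii) also holds for $A'$, we get (iii) by induction. If (iii) is an equality for $A$, then it is one for $A'$, and $A'$ is a polynomial ring. In that case $A$ is generated by $n$ elements, which proves (iv).
\end{proof}

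The next statement is a numerical converse to Hilbert's syzygy theorem.

\begin{thm}\label{hilbert.thm}
Let $A$ be a reduced and equidimensional skeletal algebra. Suppose that $H_M\in R\cdot H_A$ for every finitely generated graded $A$-module $M$. Then $A$ is a polynomial ring.
\end{thm}

\begin{proof}
By hypothesis, the multiplicity of each irreducible component is a positive integer multiple of $e(A)$. These multiplicities add up to $e(A)$, so $A$ is a domain. Take $\chi_1,\dots,\chi_n$ as in Lemma \ref{ineq.lem}.

The hypothesis for $M=k$ gives $P\in R$ with $PH_A=1$. The hypothesis for $M=k[y_i]$ then shows that $1-e^{\chi_i}$ divides $P$. By \eqref{height.eq}, no prime of height one contains two of the elements $1-e^{\chi_i}$. So they are pairwise coprime in the factorial ring $R$, and $P=Q\prod_i(1-e^{\chi_i})$ for some $Q\in R$. After specialization,
\begin{equation}\label{q.eq}
Q(t)\,H_A(t)=\prod_{i=1}^n(1-t^{d_i})^{-1}.
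\end{equation}
Both series have constant term $1$, so $Q(t)\in1+t\Z[t]$.

Letting $t$ tend to $1$ gives $Q(1)\,e(A)=1/(d_1\cdots d_n)$. Thus $Q(1)$ is a positive integer, and by Lemma \ref{ineq.lem}(ii) it equals $1$. Now Lemma \ref{ineq.lem}(iii) and \eqref{q.eq} give $Q(t)\geq1$ for $0<t<1$. Therefore $Q'(1)\leq0$.

On the other hand, the roots of $Q(t)$ are poles of $H_A(t)=1/P(t)$, so they are roots of unity $\zeta\neq1$. For these, $1/(1-\zeta)$ has real part $1/2$. Summing over the roots with multiplicity,
$$Q'(1)=\frac{Q'(1)}{Q(1)}=\sum_\zeta\frac1{1-\zeta}=\frac{\deg Q(t)}2 .$$
Hence $Q(t)=1$, and Lemma \ref{ineq.lem}(iv) applies.
\end{proof}

\begin{thm}\label{pd.thm}
Let $X$ be an equidimensional $T$-skeletal variety whose fixed points are attractive. The following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is smooth.
\item The map $K_T(X)\to K^T(X)$ is surjective.
\item The Poincar\'e duality map $\K(X)\to K^T(X)$, $c\mapsto c\,[\O_X]$, is surjective.
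\end{enumerate}
\end{thm}

\begin{proof}
It is standard that (i) implies (ii). The map in (ii) factors through the one in (iii) \cite{ap}, so (ii) implies (iii).

Assume (iii). Let $x$ be a fixed point, with contracting neighborhood $U={\rm Spec}\,A$. Then $A$ is skeletal for a suitable $\nu$. The contraction is an equivariant map $\A^1\times U\to U$, for the trivial action on $\A^1$. Since operational $K$-theory is $\A^1$-homotopy invariant \cite{ap}, we have $\K(U)=R$. Restriction $K^T(X)\to K^T(U)$ is surjective and commutes with operational classes. Hence $K^T(U)=R\cdot[\O_U]$.

Taking Hilbert series, we see that $A$ satisfies the hypothesis of Theorem \ref{hilbert.thm}. So $X$ is smooth at $x$. The singular locus is thus a complete $T$-variety without fixed points, and it is empty by Borel's theorem.
\end{proof}

Complete toric varieties and Schubert varieties are skeletal with attractive fixed points. Together with Lemma \ref{emb.lem}, this gives the following.

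\begin{cor}
A complete toric variety, a Schubert variety or a projective group embedding satisfies Poincar\'e duality in torus-equivariant operational $K$-theory if and only if it is smooth. \hfill$\square$
\end{cor}

\section{Further remarks}

\noindent(1) {\em Group embeddings in characteristic zero.} Example \ref{node.ex} and Theorem \ref{quartic.thm} show that fixed points and invariant curves do not determine $K_T(X)$, or even its image under $\rho$. Neither of these examples is normal. We do not know whether $\rho\otimes\Q$ is surjective for every projective group embedding in characteristic zero. The proof of Theorem \ref{fp.thm} uses the ground field twice: to discard the higher $K$-groups of $k$, and to pass to homotopy $K$-theory.

\medskip

\noindent(2) {\em Hilbert series and regularity.} Theorem \ref{hilbert.thm} needs $A$ to be reduced. For instance, the trivial square-zero extension of $k[y^2,y^3]$ by a copy of $k$ in degree one has Hilbert series $1/(1-t)$, and it satisfies the hypothesis on modules. We do not know whether the finiteness of the set of one-dimensional orbits can be dropped. If it can, then Theorem \ref{pd.thm} holds for all complete equidimensional $T$-varieties whose fixed points are attractive.

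\end{document}
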